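\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{X}{X}[section]
\theoremstyle{plain}
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[X]{}
\newtheorem{example}[X]{Example}
\newtheorem{remark}[X]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
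\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{The automorphisms of $\mathbb{C}$ that change the topology of connected Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an automorphism of $\C$ to preserve the fundamental groups of all the connected Shimura varieties attached to a given simple group. It follows that, in dimension at least two, every such group yields nonhomeomorphic conjugates. It also follows that an automorphism changes the fundamental group of some connected Shimura variety exactly when it is neither the identity nor complex conjugation on the largest abelian extension of the union of the CM fields. Without the congruence condition no such restriction remains: over every number field there are arithmetic ball quotients, of dimensions two and three, for which distinct infinite primes give nonisomorphic fundamental groups.
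\end{abstract}

An automorphism $\tau$ of the field $\C$ transforms a complex algebraic variety $V$ into a second variety $\tau V$, and Serre \cite{se} discovered that the two need not have isomorphic fundamental groups. Milne and Suh \cite{ms} showed that this happens for many connected Shimura varieties. Their method needs a totally real base field other than $\Q$, real rank at least two, nonisomorphic real forms at two real primes, and a further condition when the base field has automorphisms. Stover \cite{st} removed the condition on the rank, and obtained arbitrarily many nonisomorphic groups. Rajan \cite{ra} found examples, attached to certain quaternionic unitary groups, in which the two fundamental groups are commensurable. All these results give sufficient conditions. The aim of this article is to find conditions that are also necessary.

In the first section, we fix a simple group and a hermitian symmetric domain of dimension at least two. We determine, by a formula in Galois cohomology, the $\tau$ that preserve the fundamental groups of all the corresponding varieties (Theorem \ref{main}). In the second section, we deduce that almost every $\tau$ changes one of these groups (Corollary \ref{every}). We then determine the $\tau$ that change the fundamental group of some connected Shimura variety (Theorem \ref{universal}), and the number fields whose infinite primes can be told apart by such a variety (Theorem \ref{fields}). Both answers are expressed in terms of the field
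\[
M=(\Q^{\mathrm{cm}})^{\mathrm{ab}},
\]
where $\Q^{\mathrm{cm}}$ is the union of the CM subfields of $\C$.

We also allow noncongruence subgroups. Gonz\'alez-Diez and Jaikin-Zapirain \cite{gj}, completing work of Bauer, Catanese, and Grunewald \cite{bcg}, proved that every automorphism of the algebraic numbers other than the identity and complex conjugation changes the fundamental group of a Beauville surface. These surfaces are quotients of the bidisc by reducible lattices. We show that the same is true of the finite coverings of one arithmetic ball quotient, and that for these coverings every number field can take the place of the subfields of $M$ (Theorem \ref{fields} and Corollary \ref{faithful}).\medskip

Our references for Shimura varieties are \cite{de} and \cite{mi90}, and our notation mostly follows \cite{ms}. We write $\approx$ for an isomorphism, $\pi_1$ for the topological fundamental group, and $c$ for complex conjugation. The algebraic closure of $\Q$ in $\C$ is $\Qal$. For $k\subset\Qal$ we put $\GG_k=\Gal(\Qal/k)$, and $\GG=\GG_{\Q}$. The ad\`eles and finite ad\`eles of $\Q$ are $\A$ and $\A^\infty$. Cocycles on Galois groups are continuous.

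\section{Conjugation of the varieties of a given type}

\begin{plain}\label{setting}
Let $H$ be a simply connected semisimple group over a totally real number field $F$, and let $G=\Res_{F/\Q}H$. Let $X$ be a hermitian symmetric domain with a surjective homomorphism $G(\R)\to\Hol(X)^+$ having compact kernel. We assume that no $\Q$-simple factor of $G$ is compact over $\R$. As in \cite[1.2]{ms}, a variety is \emph{of type $(H,X)$} if it is $\Gamma\backslash X$ for a torsion-free arithmetic subgroup $\Gamma$ of $G^{\ad}(\Q)^+$ whose inverse image in $G(\Q)$ is a congruence subgroup. A \emph{connected Shimura variety} is a variety of some such type. In this section, $H$ is absolutely simple and $\dim X\geq2$.
\end{plain}

\begin{plain}\label{mu}
We regard $X$ as a $G(\R)$-conjugacy class of homomorphisms from the circle $U_1$ to $G^{\ad}_{\R}$ \cite[1.7]{ms}. Choose $u\in X$ factoring through $T_{\R}$ for a maximal torus $T$ of $G^{\ad}$ defined over $\Q$, and let $\mu=u_{\C}\in X_*(T)$. The decomposition of $G_{\R}$ according to the real primes $v$ of $F$ gives $\mu=\sum_v\mu_v$. Let $\Sigma$ be the set of $v$ for which $H_v$ is not compact. Then $\mu_v$ is minuscule for $v\in\Sigma$, and zero otherwise. For $I\subset\Sigma$, put
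\[
\mu_I=\sum_{v\in I}\mu_v,\qquad \mu^I=\mu-2\mu_I ,
\]
and let $u^I\colon U_1\to T_{\R}$ correspond to $\mu^I$.

Let $Z$ be the centre of $G$, and let $A=X^*(Z)$, a finite $\GG$-module. If $T^{\mathrm{sc}}$ is the inverse image of $T$ in $G$, then
\[
A^\vee:=\Hom(A,\Q/\Z)=X_*(T)/X_*(T^{\mathrm{sc}}).
\]
Thus we have a $\GG$-invariant pairing $\langle\ ,\ \rangle\colon X_*(T)\times A\to\Q/\Z$.
\end{plain}

\begin{theorem}\label{main}
There is a tower $V_1\leftarrow V_2\leftarrow\cdots$ of varieties of type $(H,X)$ such that, for every automorphism $\tau$ of $\C$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\tau V$ is diffeomorphic to $V$ for every $V$ of type $(H,X)$;
\item[(b)] $\pi_1(\tau V_n)\approx\pi_1(V_n)$ for every $n$;
\item[(c)] there is a subset $I$ of $\Sigma$ such that
\begin{equation}\label{crit}
\langle\mu,\xi(\tau^{-1})\rangle=\langle\mu_I,\xi(c)\rangle\quad\text{for every $1$-cocycle }\xi\colon\GG\to A.
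\end{equation}
\end{enumerate}
If the condition in (b) fails for one $n$, then it fails for all larger $n$.

These statements remain true when we require in (a) and (b) that $\tau V\approx V$ and $\tau V_n\approx V_n$ as algebraic varieties, and in (c) that $I=\emptyset$.
\end{theorem}

\begin{example}\label{quadratic}
Let $H$ be of type $A_1$, $B_n$, $C_n$, or $E_7$, so that $A=\bigoplus_v\Z/2\Z$. By Shapiro's lemma and Kummer theory, every cocycle is obtained by choosing an $a\in F^\times$ and square roots $a_v$ of the numbers $v(a)$, and setting $\sigma(a_v)=(-1)^{\xi(\sigma)_{\sigma v}}a_{\sigma v}$. Put $N(a)=\prod_{v\in\Sigma}v(a)$. Then (\ref{crit}) says that $\tau\Sigma=\Sigma$ and
\[
\tau\sqrt{N(a)}=\Big(\prod_{v\in I}\sgn v(a)\Big)\sqrt{N(a)}\quad\text{for all }a\in F^\times .
\]
For example, let $g\geq2$. Then $\tau$ preserves the fundamental groups of all connected Siegel modular varieties of genus $g$ if and only if it acts as $1$ or as $c$ on the compositum of the quadratic fields.
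\end{example}

\begin{remark}\label{cobound}
For the coboundaries $\xi$, the equality (\ref{crit}) says that
\begin{equation}\label{adm}
\tau\mu\equiv\mu^I\pmod{X_*(T^{\mathrm{sc}})}.
\end{equation}
This forces $H_{\tau v}\approx H_v$ for all $v$. Hence the examples in \cite{ms} and \cite{st} are ones in which the coboundaries already violate (c).
\end{remark}

The rest of this section is devoted to the proof of Theorem \ref{main}.

\subsection{Preliminary remarks}

\begin{plain}\label{zext}
We use an auxiliary reductive group, as in \cite[\S3]{sh2}. The torus $T_{\R}$ is anisotropic, so $c$ acts as $-1$ on $X_*(T)$, and $T$ is split by a CM field $L\subset\C$ Galois over $\Q$. Let $\Delta=\Gal(L/\Q)$. Embed $Z$ in a power $Z_1$ of $\Res_{L/\Q}\mathbb{G}_m$, and put
\[
G_1=(G\times Z_1)/Z,\qquad D=G_1/G .
\]
Let $\nu\colon G_1\to D$ be the quotient map, and let $T_1\subset G_1$ be the inverse image of $T$. We have $G_1/Z_1=G^{\ad}$ and $H^1(\Q,Z_1)=0$, and there is an exact sequence
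\begin{equation}\label{res}
0\to X_*(Z_1)\to X_*(D)\to A^\vee\to0 .
\end{equation}

Since $X_*(Z_1)$ is free over $\Z[\Delta]$, its elements with $c\zeta=\pm\zeta$ are those in $(1\pm c)X_*(Z_1)$. Therefore $\mu$ has a lifting $\mu_1\in X_*(T_1)$ with $c\mu_1=-\mu_1$. It is the cocharacter of a special point of a Shimura datum $(G_1,X_1)$, and the component of $X_1$ containing this point is $X$.

Let $S$ be the connected component of $\Sh(G_1,X_1)$ containing the image of $X\times\{1\}$. It is the inverse limit of the varieties of type $(H,X)$ \cite[\S2]{de}. By strong approximation, it is stable under the Hecke operators in $G(\A^\infty)$. If $V=\Gamma\backslash X$ is of type $(H,X)$, then the inverse image $\tilde\Gamma$ of $\Gamma$ in $G_1(\Q)$ maps onto $\Gamma$, and $V$ is the quotient of $S$ by the Hecke operators in $\tilde\Gamma$.

The reflex field of $(G_1,X_1)$ lies in $L$, and so the theory of canonical models gives $V$ a model over $L^{\mathrm{ab}}$. Nothing in this paragraph uses that $H$ is simple or that $\dim X\geq2$.
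\end{plain}

\begin{plain}\label{weil}
Let $C_L$ be the id\`ele class group of $L$, and let $W$ be the Weil group of $L/\Q$. It is an extension of $\Delta$ by $C_L$, and its quotient by its identity component is $\Gal(L^{\mathrm{ab}}/\Q)$. Let $\infty$ denote the prime of $L$ given by $L\subset\C$. The Weil group of $\R$ provides an element $j\in W$ that maps to $c$ in $\Gal(L^{\mathrm{ab}}/\Q)$. Its square is the class $\eta$ of the id\`ele equal to $-1$ at $\infty$ and to $1$ elsewhere.

For a $\Delta$-module $Y$, let $\mathcal{C}(Y)$ be the abelian group generated by symbols $[w,y]$ ($w\in W$, $y\in Y$), additive in $y$, with the relations
\[
[ww',y]=[w,w'y]+[w',y].
\]
Put $\partial[w,y]=wy-y$. The kernel of $\partial$ is the homology group $H_1(W,Y)$ of the abstract group $W$. The homomorphisms $\mathcal{C}(A^\vee)\to\Q/\Z$ are the maps
\begin{equation}\label{dual}
[w,y]\mapsto\langle y,\xi(w^{-1})\rangle
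\end{equation}
with $\xi\colon W\to A$ a cocycle, not necessarily continuous.

Choose representatives in $W$ for the elements of $\Delta$, forming a set $R=R_0\sqcup R_0j$ with $1\in R_0$. The transfer $t=t_R\colon\mathcal{C}(Y)\to C_L\otimes Y$ is defined by
\[
t[w,y]=\sum_{r\in R}(r'wr^{-1})\otimes ry,
\]
where $r'\in R$ represents $rw^{-1}$. A theorem of Langlands \cite{la97} states that, when $Y$ is free of finite rank over $\Z$, the transfer is an isomorphism
\begin{equation}\label{lang}
H_1(W,Y)\to(C_L\otimes Y)^\Delta .
\end{equation}
\end{plain}

\begin{plain}\label{conj}
Fix $\tau\in\Aut(\C)$, and let $\tilde\tau\in W$ lift its restriction to $L^{\mathrm{ab}}$. The Taniyama group attaches to $(T_1,\mu_1,\tau)$ a $T_1$-torsor over $\Q$ and a point $s_1$ of the torsor with coordinates in $\A^\infty$. They are defined as follows (\cite[\S5]{la79}, \cite[\S3]{sh1}). We have $C_L\otimes X_*(T_1)=T_1(\A_L)/T_1(L)$. Let $b_f\in T_1(\A_L^\infty)$ be the finite part of a representative of $t[\tilde\tau,\mu_1]$. Then $\gamma_\sigma=\sigma(b_f)/b_f$ lies in $T_1(L)$ for every $\sigma\in\Delta$. The torsor has an $L$-point $q_0$ with $\sigma q_0=q_0\gamma_\sigma^{-1}$, and $s_1=q_0b_f$.\footnote{Depending on conventions, $t$ has to be replaced with $-t$ here. The arguments below are the same for either sign.}

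Let $P_1$ and $P$ be the induced torsors under $G_1$ and $G^{\ad}$, and let $s\in P(\A^\infty)$ be the image of $s_1$. Twisting $G$ and $G_1$ by $P$ gives groups $G'$ and $G_1'$. A point $x$ of $P$ defines isomorphisms $\alpha_x\colon G\to G'$ and $\alpha_x\colon G_1\to G_1'$ over its ring of definition, and $\alpha_{xg}=\alpha_x\circ\Int(g)$. This identifies $P$ with a connected component of the scheme of isomorphisms $G\to G'$. We put $\psi=\alpha_s$.

The tori $T$ and $T_1$ are unchanged by the twisting, and $\alpha_x$ is the identity on them if $x$ comes from the $T_1$-torsor. The cocharacter $\tau\mu$ of $T\subset G'^{\,\ad}$ corresponds to a homomorphism $u'$ of $U_1$, whose $G'(\R)$-conjugacy class we denote by $X'$. Similarly, $\tau\mu_1$ defines a Shimura datum $(G_1',X_1')$.

Langlands's conjugation conjecture, proved by Borovoi and Milne (\cite{mi83}, \cite[II 4.2]{mi90}), states that there is an isomorphism
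\begin{equation}\label{bm}
\tau\Sh(G_1,X_1)\to\Sh(G_1',X_1')
\end{equation}
sending the conjugate of the point $[u,1]$ to $[u',1]$, and the conjugate of the Hecke operator $g\in G_1(\A^\infty)$ to the Hecke operator $\psi(g)$.

For a compact open subgroup $K$ of $G(\A^\infty)$, put $\Gamma_K=G(\Q)\cap K$ and $\Gamma'_K=G'(\Q)\cap\psi(K)$. When these groups are torsion-free, (\ref{bm}) shows that $V_K=\Gamma_K\backslash X$ has conjugate $\tau V_K\approx\Gamma_K'\backslash X'$ (cf.\ \cite[1.6]{ms}).
\end{plain}

We call an isomorphism $\alpha\colon G\to G'$ \emph{holomorphic} if $\alpha\circ u\in X'$. Any isomorphism over $\R$ induces a diffeomorphism of the symmetric spaces $X\to X'$, which is holomorphic when $\alpha$ is.

\begin{lemma}\label{suff}
Suppose that $s\in q\cdot G(\A^\infty)$ for some $q\in P(\Q)$. Then $\tau V$ is diffeomorphic to $V$ for every $V$ of type $(H,X)$. If $\alpha_q$ is holomorphic, then $\tau V\approx V$.
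\end{lemma}

\begin{proof}
We have $\psi=\Int(g')\circ\alpha_q$ with $g'\in G'(\A^\infty)$. Let $V=\Gamma\backslash X$, and let $S'$ be the analogue of $S$ for $(G_1',X_1')$. By (\ref{zext}) and the isomorphism (\ref{bm}), $\tau V$ is the quotient of $S'$ by the Hecke operators in $\psi(\tilde\Gamma)=g'\alpha_q(\tilde\Gamma)g'^{-1}$. The operator $g'$ is an automorphism of $S'$. Hence $\tau V$ is isomorphic to the quotient of $S'$ by $\alpha_q(\tilde\Gamma)$, which is $\alpha_q(\Gamma)\backslash X'$.
\end{proof}

\subsection{Rigidity}

We now construct a tower for which the converse of Lemma \ref{suff} holds. Fix a prime $\ell$ not dividing the order of $A$. Call a compact open subgroup $K=\prod_pK_p$ of $G(\A^\infty)$ \emph{small} if $K_\ell$ is a torsion-free pro-$\ell$ group. The first lemma adapts arguments of \cite{ra} and \cite{st}.

\begin{lemma}\label{mostow}
Let $K$ be small. Then $\pi_1(\tau V_K)\approx\pi_1(V_K)$ if and only if there is a $\Q$-isomorphism $\alpha\colon G\to G'$ with $\alpha(K)=\psi(K)$. Moreover, $\tau V_K\approx V_K$ if and only if there is a holomorphic such $\alpha$.
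\end{lemma}

\begin{proof}
The conditions are clearly sufficient. Conversely, let $\theta\colon\Gamma_K\to\Gamma_K'$ be an isomorphism. These groups are irreducible lattices and $\dim X\geq2$, so $\theta$ extends to an isomorphism $\Hol(X)^+\to\Hol(X')^+$ by strong rigidity \cite{mo,pr}. This extension is algebraic on each simple factor. Hence the Zariski closure of the graph of $\theta$ in $G^{\ad}\times G'^{\,\ad}$ is a proper $\Q$-subgroup. It maps onto both factors by Borel's density theorem, and the factors are $\Q$-simple, so it is the graph of an isomorphism. Lift this to $\alpha\colon G\to G'$.

Now $\alpha(\gamma)=\theta(\gamma)z(\gamma)$ for a homomorphism $z\colon\Gamma_K\to Z(\Q)$, where we identify the centre of $G'$ with $Z$. In $G'(\Q_\ell)$, the closure of $\alpha(\Gamma_K)$ is a pro-$\ell$ subgroup of $\psi(K_\ell)\times Z(\Q)$. Therefore $z=1$ and $\alpha(\Gamma_K)=\Gamma'_K$. On taking closures and using strong approximation, we find that $\alpha(K)=\psi(K)$.

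If $\theta$ comes from an isomorphism of varieties, then its extension is induced by a holomorphic isomorphism $X\to X'$, and so $\alpha$ is holomorphic.
\end{proof}

\begin{lemma}\label{local}
Let $O$ be an open subgroup of $\Aut(G_{\Q_p})$. There are arbitrarily small open torsion-free pro-$p$ subgroups of $G(\Q_p)$ whose stabilizers in $\Aut(G_{\Q_p})$ lie in $O$.
\end{lemma}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of $G_{\Q_p}$, with its Killing form $(\ ,\ )$. We have $\Aut(G_{\Q_p})=\Aut(\mathfrak{g})$, and $\dim\mathfrak{g}\geq4$ because $\dim X\geq2$.

There is an orthogonal basis $e_1,e_2,\ldots$ of $\mathfrak{g}$ such that
\[
([e_i,e_j],e_k)\neq0\quad\text{for all distinct }i,j,k.
\]
Indeed, start from any orthogonal basis. Over an algebraic closure, the translates of $e_i\wedge e_j\wedge e_k$ under $\mathrm{SO}(\mathfrak{g})$ span $\bigwedge^3\mathfrak{g}$. So each inequality holds after translation by the elements of a nonempty Zariski open subset of $\mathrm{SO}(\mathfrak{g})$, and the $\Q_p$-points of this group are Zariski dense.

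If an automorphism of $\mathfrak{g}$ is diagonal in this basis, its entries satisfy $\epsilon_i^2=1$ and $\epsilon_i\epsilon_j\epsilon_k=1$ for distinct $i,j,k$. As $\dim\mathfrak{g}\geq4$, they are all equal, and hence all equal to $1$.

Let $\Lambda_n=\bigoplus_ip^{ni}\Z_pe_i$. If an automorphism $\beta$ stabilizes $\Lambda_n$, then its matrix entries satisfy $\beta_{ij}\in p^{n(i-j)}\Z_p$. The same holds for $\beta^{-1}$. Since $\beta$ is an isometry, the entries of $\beta^{-1}$ are those of the transpose of $\beta$, multiplied by fixed nonzero constants. Thus the diagonal entries of $\beta$ lie in $\Z_p$, and the others have absolute value $O(p^{-n})$. It follows that any sequence of automorphisms $\beta_n$ with $\beta_n\Lambda_n=\Lambda_n$ is bounded, and that its limit points are diagonal automorphisms. It therefore converges to $1$.

Consequently, the stabilizer of $\Lambda_n$ lies in $O$ for some $n$. For large $N$, the group $\exp(p^N\Lambda_n)$ has the same stabilizer, and has the required properties.
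\end{proof}

\begin{plain}\label{tower}
Choose a small $K^0=\prod_pK_p^0$. The group $\Int G(\Q_p)$ and the stabilizer of $K_p^0$ are open in $\Aut(G_{\Q_p})$. By Lemma \ref{local}, there is an open subgroup $K_p\subset K_p^0$ whose stabilizer is contained in both. Put
\[
K^n=\prod_{p\leq n}K_p\times\prod_{p>n}K_p^0,\qquad V_n=V_{K^n}.
\]
These groups do not depend on $\tau$. Their images under $\psi$ have the same properties relative to $G'$.
\end{plain}

\begin{proposition}\label{nec}
If $\pi_1(\tau V_n)\approx\pi_1(V_n)$ for one $n$, then the same is true for all smaller $n$. If it is true for all $n$, then $s\in q\cdot G(\A^\infty)$ for some $q\in P(\Q)$. The same statements hold for the condition $\tau V_n\approx V_n$, and then $\alpha_q$ can be taken holomorphic.
\end{proposition}

\begin{proof}
Let $\mathcal{A}_n$ be the set of $\Q$-isomorphisms $\alpha\colon G\to G'$ such that $\psi^{-1}\alpha$ stabilizes $K^n$. By the choice of the $K_p$, we have $\mathcal{A}_0\supset\mathcal{A}_1\supset\cdots$. So the first assertion follows from Lemma \ref{mostow}.

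The lattice $\Gamma_{K^0}$ has finite index in its normalizer in $\Aut(\Hol(X)^+)$. Hence $\mathcal{A}_0$ is a finite union of cosets $\alpha\Int(\Gamma_{K^0})$. If all the $\mathcal{A}_n$ are nonempty, then one coset meets them all. For $\alpha$ in this coset, $\psi^{-1}\alpha$ lies in $\Int G(\Q_p)$ for every $p$. In particular, $\alpha=\alpha_q$ for some $q\in P(\Q)$, and $s=qg$ with $g\in G^{\ad}(\A^\infty)$. Each component of $g$ lifts to $G(\Q_p)$. Since $G\to G^{\ad}$ is finite, $g$ lifts to $G(\A^\infty)$.

For the last assertion, use only the holomorphic elements of $\mathcal{A}_n$.
\end{proof}

\subsection{Rational points on the torsor}

For $I\subset\Sigma$, let $P(\R)_I$ be the set of $x\in P(\R)$ such that $\alpha_x^{-1}\circ u'$ is $G(\R)$-conjugate to $u^I$. Thus $\alpha_x$ is holomorphic exactly when $x\in P(\R)_\emptyset$.

\begin{lemma}\label{real}
The set $P(\R)$ is the union of the $P(\R)_I$. If $P(\R)_I$ is nonempty, then it is a single $G(\R)$-orbit, and (\ref{adm}) holds.
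\end{lemma}

\begin{proof}
Let $x\in P(\R)$ and $u''=\alpha_x^{-1}\circ u'$. Both $u''(-1)$ and $u(-1)$ define Cartan involutions, so we may suppose them equal after conjugating by an element of $G(\R)$. Both $u''$ and $u$ act on the Lie algebra with weights in $\{-1,0,1\}$. Hence they have the same centralizer, namely the connected centralizer of $u(-1)$. This group has a one-dimensional centre in each noncompact simple factor, and a trivial centre in each compact one. It follows that $u''=u^I$ for some $I$.

The centralizer of $u^I$ in $G^{\ad}_{\R}$ is connected and anisotropic. So its real points form a connected group, which lies in the image of $G(\R)$. This shows that $P(\R)_I$ is at most one orbit. If it is nonempty, then $\tau\mu$ and $\mu^I$ are conjugate under $G^{\ad}(\C)$, and hence under the Weyl group. This gives (\ref{adm}).
\end{proof}

The next proposition is the main step. When $\tau$ fixes the reflex field and $I=\emptyset$, it is essentially the reciprocity law for connected components \cite[2.6]{de}. The passage to the torus $D$ in its proof is a standard device in the study of the Brauer--Manin obstruction.

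\begin{proposition}\label{recip}
Let $I\subset\Sigma$. There exists $q\in P(\Q)\cap P(\R)_I$ with $s\in q\cdot G(\A^\infty)$ if and only if (\ref{crit}) holds for $I$.
\end{proposition}

\begin{proof}
Both conditions imply (\ref{adm}), which we therefore assume. Put
\[
\omega=\tau\mu-\mu^I\in X_*(T^{\mathrm{sc}})\subset X_*(T_1).
\]
Let $\lambda\in X_*(T_1)$ lift $\mu_I$, and consider
\[
\kappa=[\tilde\tau,\mu_1]-[j,\lambda]\in\mathcal{C}(X_*(T_1)).
\]
Then $\partial\kappa=\tau\mu_1-\mu_1+(1-c)\lambda$. Its difference from $\omega$ lies in $X_*(Z_1)$, and $c$ acts on this difference as $-1$. By (\ref{zext}), we can change $\lambda$ by an element of $X_*(Z_1)$ so that
\[
\partial\kappa=\omega .
\]
The image of $\kappa$ in $\mathcal{C}(X_*(D))$ is now a cycle.

\medskip\noindent\emph{The transfer of $\kappa$.}
The definition of $t$ gives $t[j,\lambda]=\sum_{r\in R_0}r(\eta\otimes\lambda)$, which is supported at the infinite primes. Hence $t(\kappa)$ has a representative $b\in T_1(\A_L)$ with finite part $b_f$.

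If each $r\in R$ is replaced with $a_rr$, where $a_r\in C_L$, then $t(\kappa)$ changes by $\sum_{r\in R}a_r\otimes r\omega$. Also, $c\cdot t_R(\kappa)=t_{jR}(\kappa)$. Let $r\in R_0$. As $c$ is central in $\Delta$, we have $jr=a\cdot rj$ for some $a\in C_L$, and then $jrj=a\,r(\eta)\cdot r$. Since $c\omega=-\omega$, the two terms involving $a$ cancel, and we obtain
\[
c\cdot t(\kappa)-t(\kappa)=\sum_{r\in R_0}r(\eta\otimes\omega).
\]
The terms on the right are supported at the distinct primes $r\infty$. The component $b_\infty\in T_1(\C)$ of $b$ at $\infty$ therefore satisfies
\[
\bar b_\infty=\gamma_c\,\omega(-1)\,b_\infty .
\]
Hence the complex point $z=q_0b_\infty$ of the $T_1$-torsor satisfies $\bar z=z\,\omega(-1)$.

\medskip\noindent\emph{A real point.}
On each simple factor, $\tau\mu$ and $\mu^I$ are minuscule or zero. Being congruent modulo the coroot lattice, they are conjugate under the Weyl group. Conjugation by $\mu^I(-1)=\mu(-1)$ is a Cartan involution of $G_{\R}$. Choose an element $g$ of the corresponding compact form that normalizes $T^{\mathrm{sc}}$ and carries $\mu^I$ to $\tau\mu$. Then $\bar g=\Int(\mu^I(-1))(g)$, and so
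\[
\bar gg^{-1}=(\mu^I-\tau\mu)(-1)=\omega(-1)\quad\text{in }T^{\mathrm{sc}}(\C).
\]
It follows that $zg$ is a real point of $P_1$. Its image in $P$ lies in $P(\R)_I$, because $\alpha_{zg}\circ\mu^I=\tau\mu$.

Let $x_1=(s_1,zg)\in P_1(\A)$, and let $x$ be its image in $P(\A)$. By Lemma \ref{real}, the point $q$ of the statement exists if and only if
\begin{equation}\label{goal}
x\in P(\Q)\cdot G(\A).
\end{equation}

\medskip\noindent\emph{Passage to $D$.}
Since $H^1(\Q,Z_1)=0$, the map $P_1(\Q)\to P(\Q)$ is surjective. Thus (\ref{goal}) is equivalent to $x_1\in P_1(\Q)G(\A)Z_1(\A)$. Let $P_D=P_1/G$, a torsor under $D$, and write $\nu$ also for the map $P_1\to P_D$. Its fibres over rational points are $G$-torsors, and these satisfy the Hasse principle because $G$ is simply connected \cite[Theorem 6.6]{plr}. Therefore (\ref{goal}) is equivalent to
\begin{equation}\label{goalD}
\nu(x_1)\in P_D(\Q)\cdot\nu(Z_1(\A)).
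\end{equation}

The image $\nu t(\kappa)$ of $t(\kappa)$ in $C_L\otimes X_*(D)$ is fixed by $\Delta$, being the transfer of a cycle. So $\nu(q_0)\nu(b)$ is a point of $P_D(\A)$. It equals $\nu(x_1)$, since $\nu(g)=1$. Now $(C_L\otimes X_*(Z_1))^\Delta=Z_1(\A)/Z_1(\Q)$ by Hilbert's Theorem 90. Consequently, (\ref{goalD}) holds if and only if $\nu t(\kappa)$ vanishes in
\[
\mathcal{Q}=(C_L\otimes X_*(D))^\Delta\big/\,\nu\big((C_L\otimes X_*(Z_1))^\Delta\big).
\]

\medskip\noindent\emph{Duality.}
The isomorphisms (\ref{lang}) and the homology sequence of (\ref{res}) embed $\mathcal{Q}$ in $H_1(W,A^\vee)\subset\mathcal{C}(A^\vee)$. The embedding sends the class of $\nu t(\kappa)$ to
\[
\bar\kappa=[\tilde\tau,\mu]-[j,\mu_I].
\]
If $\bar\kappa=0$, then (\ref{dual}) gives (\ref{crit}). Here we use that every cocycle $\GG\to A$ factors through $\Gal(L^{\mathrm{ab}}/\Q)$.

Suppose that $\bar\kappa\neq0$. The group $C_L$ is the product of $\R$ with a compact group, so the map $C_L\otimes X_*(Z_1)\to C_L\otimes X_*(D)$ is proper. Hence $\mathcal{Q}$ is a locally compact Hausdorff group of finite exponent, and some continuous character of $\mathcal{Q}$ is nonzero on $\bar\kappa$. Extend this character to a homomorphism $\mathcal{C}(A^\vee)\to\Q/\Z$, and let $\xi\colon W\to A$ be the corresponding cocycle.

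For $w\in C_L$ and $y\in X_*(D)$, the symbol $[w,y]$ is a cycle, and its transfer $\sum_{\sigma\in\Delta}\sigma(w\otimes y)$ is continuous in $w$. So $\xi$ is continuous on $C_L$, and hence on $W$. It therefore factors through $\Gal(L^{\mathrm{ab}}/\Q)$, and it violates (\ref{crit}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take the tower in (\ref{tower}). Clearly (a) implies (b). If (b) holds, then Proposition \ref{nec} gives a $q\in P(\Q)$ with $s\in q\cdot G(\A^\infty)$. This point lies in some $P(\R)_I$ by Lemma \ref{real}, and Proposition \ref{recip} gives (c). Condition (c) implies (a) by Proposition \ref{recip} and Lemma \ref{suff}. The assertion about larger $n$ is contained in Proposition \ref{nec}. The same argument, with $\alpha_q$ holomorphic and $I=\emptyset$, proves the last assertion of the theorem. \qed

\section{The examples}

We first apply Theorem \ref{main} to an arbitrary type, and then to unitary groups. The third and fourth subsections treat noncongruence coverings and do not use the theorem. The last subsection combines the two constructions.

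\subsection{Examples of every type}

\begin{corollary}\label{every}
Let $H$ be absolutely simple, and let $\dim X\geq2$. The elements of $\GG$ satisfying the conditions of Theorem \ref{main} form a set of Haar measure zero. For every $r$, some variety of type $(H,X)$ has $r$ conjugates with pairwise nonisomorphic fundamental groups.
\end{corollary}

\begin{proof}
For $\tau\in\GG$, let $f_\tau$ be the function $\xi\mapsto\langle\mu,\xi(\tau^{-1})\rangle$ on cocycles. Condition (c) says that $f_\tau$ lies in a certain finite set $\Phi$. If $\sigma\in\GG_L$, then $f_{\tau\sigma}=f_\tau+f_\sigma$.

We claim that the homomorphism $\sigma\mapsto f_\sigma$ on $\GG_L$ has infinite image. As $\mu$ is not in the coroot lattice, there is an $a\in A$ with $\langle\mu,a\rangle\neq0$. Let $m$ be the order of $a$, and enlarge $L$ to contain the $m$th roots of $1$. Let $p\nmid m$ split completely in $L$. Choose an element of $L$ with valuation $1$ at one prime $\mathfrak{p}$ over $p$ and valuation $0$ at the others, and let $\chi\colon\GG_L\to\Z a$ be its Kummer character. Let $\xi$ represent the corestriction of $\chi$ to $\GG$. On $\GG_L$, the cocycle $\xi$ is the sum of the $\Delta$-conjugates of $\chi$, and only $\chi$ itself is ramified at $\mathfrak{p}$. Hence the character $\langle\mu,\xi\rangle$ of $\GG_L$ is ramified at $\mathfrak{p}$. On varying $p$, we obtain infinitely many such characters, which proves the claim.

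The $\tau$ satisfying (c) thus lie in finitely many cosets of a closed subgroup of infinite index. This proves the first assertion.

For the second, choose $\sigma_1,\ldots,\sigma_r\in\GG_L$ with $f_{\sigma_i}-f_{\sigma_j}\notin\Phi$ for $i>j$. The tower $(\sigma_jV_n)_n$ is again of the form (\ref{tower}). Its type has the same $A$ and the same $\mu_v$ as $(H,X)$, because $\sigma_j$ fixes $L$. On applying the theorem to this tower and to $\sigma_i\sigma_j^{-1}$, we find that $\pi_1(\sigma_iV_n)\not\approx\pi_1(\sigma_jV_n)$ for all large $n$.
\end{proof}

\subsection{Unitary Shimura varieties}

Let $E\subset\C$ be a CM field with maximal totally real subfield $F\neq\Q$, and let $m\geq3$. Make $\GG_F$ act on $\Z/m\Z$ through the quadratic character of $E/F$. Let $N$ be the set of elements of $\GG_F$ at which all cocycles $\GG_F\to\Z/m\Z$ vanish. The coboundaries show that $N\subset\GG_E$. It is a closed normal subgroup of $\GG_F$, and we denote its fixed field by $E_m$.

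\begin{lemma}\label{dihedral}
Every number field $k\subset M$ is contained in some $E_m$.
\end{lemma}

\begin{proof}
Let $\Q^{\mathrm{tr}}$ be the field of totally real numbers, so that $\Q^{\mathrm{cm}}=\Q^{\mathrm{tr}}(i)$. The group $\GG_{\Q^{\mathrm{tr}}}$ is topologically generated by the conjugates $c'$ of $c$ in $\GG$. Hence its subgroup $\GG_{\Q^{\mathrm{cm}}}$ is topologically generated by the products $cc'$, and conjugation by $c$ inverts each of them. Therefore any character $\varphi\colon\GG_{\Q^{\mathrm{cm}}}\to\Z/m\Z$ satisfies $\varphi(c\sigma c)=-\varphi(\sigma)$.

It follows that $\varphi$ extends to a cocycle on $\GG_{\Q^{\mathrm{tr}}}$, by $\varphi(\sigma c)=\varphi(\sigma)$. By continuity, it extends further to a cocycle on $\GG_F$ for every sufficiently large totally real number field $F$; here $E=F(i)$. Apply this to finitely many characters, with a common $m\geq3$, that cut out the abelian extension $k\Q^{\mathrm{cm}}$ of $\Q^{\mathrm{cm}}$. By compactness, when $F$ is large enough, the common zeros of the extended cocycles in $\GG_E$ lie in $\GG_k$.
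\end{proof}

\begin{plain}\label{unitary}
Let $H$ be the special unitary group of a hermitian form on $E^m$ that has signature $(m-1,1)$ at the inclusion $v_0\colon F\to\R$ and is definite at the other real primes. The varieties of type $(H,X)$ are compact quotients of the $(m-1)$-ball. Their conjugates are also compact ball quotients, by \cite[Theorem 1.3]{ms}.

Here $\Sigma=\{v_0\}$, and $A=\bigoplus_vA_v$ is induced from the $\GG_F$-module $A_{v_0}=\Z/m\Z$ above. The homomorphism $\langle\mu,\cdot\rangle$ is injective on $A_{v_0}$ and zero on the other summands. Thus (\ref{adm}) forces $\tau$ to fix $F$. By Shapiro's lemma, every cocycle $f\colon\GG_F\to A_{v_0}$ is the $v_0$-component of the restriction of a cocycle $\GG\to A$. So (\ref{crit}) says that $f(\tau^{-1})=0$ for all $f$ when $I=\emptyset$, and that $f(\tau^{-1})=f(c)$ for all $f$ when $I=\Sigma$. Since $f(c\tau^{-1})=f(c)-f(\tau^{-1})$, we conclude:
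\begin{quote}
(\ref{crit}) holds with $I=\emptyset$ if and only if $\tau|E_m=1$, and it holds with $I=\Sigma$ if and only if $\tau|E_m=c$.
\end{quote}
\end{plain}

\begin{theorem}\label{universal}
Let $\tau$ be an automorphism of $\C$. If $\tau$ acts on $M$ as $1$ or as $c$, then $\tau V$ is diffeomorphic to $V$ for every connected Shimura variety $V$. Otherwise, there is a connected Shimura variety $V$, which may be taken to be a compact ball quotient, with $\pi_1(\tau V)\not\approx\pi_1(V)$.
\end{theorem}

\begin{proof}
By (\ref{zext}), every connected Shimura variety has a model over $M$. In the first case, therefore, $\tau V$ is isomorphic to $V$ or to $cV$. In the second case, $\tau$ differs from both $1$ and $c$ on some number field $k\subset M$. Choose $E_m\supset k$, and apply Theorem \ref{main} to the type in (\ref{unitary}).
\end{proof}

\subsection{Ball quotients fibred over curves}

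We now drop the congruence condition. The fibrations in the next proposition come from the forgetful maps of Deligne--Mostow quotients, which were studied by Deraux \cite{dx}. In dimension two, the example goes back to Hirzebruch \cite{hi}.

\begin{proposition}\label{base}
Let $n=2$ or $3$. There is a smooth projective variety $V_0$ over $\Q$, with a rational point, such that $V_0(\C)$ is the quotient of the $n$-ball by a torsion-free arithmetic group. It can be chosen to have a surjective $\Q$-morphism, with geometrically connected fibres, to a smooth projective curve $C$ of genus at least $6$.
\end{proposition}

\begin{proof}
Let $(w_i)$ be $\frac15(2,2,2,2,2)$ if $n=2$, and $\frac18(3,3,3,3,3,1)$ if $n=3$. No partial sum of the $w_i$ equals $1$. So the stable configurations of $n+3$ points on $\mathbb{P}^1$ with these weights have a smooth projective moduli variety $\bar Y$ over $\Q$. The configurations of distinct points form an open subvariety $Y$, whose complement is the union of the divisors $D_{ij}$ on which two points coincide.

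The numbers $e_{ij}=(1-w_i-w_j)^{-1}$ are integers. By \cite[\S\S10--12, 14]{dm}, $\bar Y(\C)$ is the quotient of the ball $\mathbb{B}$ by a cocompact arithmetic lattice $\Gamma$. The map $\mathbb{B}\to\bar Y(\C)$ is unramified over $Y$, and has ramification index $e_{ij}$ over $D_{ij}$.

Call a connected finite \'etale covering of $Y_{\C}$ admissible if its ramification indices over each $D_{ij}$ divide $e_{ij}$. The pull-back of such a covering extends to an unramified covering of $\mathbb{B}$, by Abhyankar's lemma and purity, and so is trivial. Thus the admissible coverings are those defined by the subgroups of finite index in $\Gamma$.

Conjugation preserves admissibility. Hence the compositum of the admissible coverings of degree at most $d$ corresponds to a Galois-stable open subgroup of the geometric \'etale fundamental group of $Y$. As $Y$ has a rational point, this compositum has a model over $\Q$ with a rational point. Let $V_0$ be the normalization of $\bar Y$ in it. Then $V_0(\C)=\Gamma_d\backslash\mathbb{B}$, where $\Gamma_d$ is the intersection of the subgroups of index at most $d$. We take $d\geq25$ so large that $\Gamma_d$ is torsion-free.

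Let $x$ be the cross-ratio of the first four points. The zeros and poles of $x$ and $1-x$ lie on the $D_{ij}$ with $i,j\leq4$. For these, $e_{ij}$ has a common value $e$, equal to $5$ if $n=2$ and to $4$ if $n=3$. So adjoining the $e$th roots of $x$ and $1-x$ gives an admissible covering, and these roots are rational functions on $V_{0,\C}$.

Let $C$ be the curve whose function field is the algebraic closure of $\Q(x)$ in $\Q(V_0)$. Over $\C$ it dominates the Fermat curve of degree $e$, and so has genus at least $3$. The rational map $V_0\to C$ is therefore a morphism, and its fibres are geometrically connected. Finally, replace $C$ with a geometrically characteristic \'etale covering of large degree, and $V_0$ with its pull-back. As before, we can choose a model of the covering for which the rational point lifts.
\end{proof}

\subsection{Coverings with a given field of moduli}

\begin{plain}\label{cover}
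Let $\Omega$ be a maximal unramified extension of $\Qal(C)$, and let $\Pi$ be its Galois group. An open subgroup $U$ of $\Pi$ defines connected coverings $C_U$ and $V_U=V_0\times_CC_U$. The rational point of $C$ gives a lifting of $\GG$ to $\Aut(\Omega/\Q(C))$, and $\tau V_U\approx V_{\tau U\tau^{-1}}$ over $V_0$. If $\GG_k$ normalizes $U$, then the coverings descend to $k$.

Let $\EE(U)$ be the normalizer of $U$ in the group of all automorphisms of the field $\Omega$, and let $\EE^0(U)$ be the normal subgroup acting trivially on $\Qal$. Then $\EE^0(U)$ is an extension of the finite group $\Aut(C_U)$ by $U$. It is the profinite completion of the Fuchsian group uniformizing the orbifold $C_U/\Aut(C_U)$. The group $\EE(\Pi)$ is profinite, and contains $\Pi\rtimes\GG$ with finite index.
\end{plain}

The following lemma is an easy relative of the results on normal subgroups in \cite{gj}.

\begin{lemma}\label{hm}
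An element of $\EE(\Pi)$ that normalizes every open subgroup of $\Pi$ acts trivially on $\Qal$.
\end{lemma}

\begin{proof}
Let $\alpha$ be such an element, and let $U$ be open and normal in $\Pi$. Then $\alpha$ preserves every subspace of $U^{\mathrm{ab}}/3=H_1(C_U,\mathbb{F}_3)$, and so acts on it as a scalar. The group $\Pi/U$ acts faithfully on this space, by Serre's lemma on level structures. Hence $\alpha$ acts trivially on $\Pi/U$, and therefore it centralizes $\Pi$.

Hoshi and Mochizuki \cite[Theorem C]{hm} proved that the Galois group of a number field acts faithfully by outer automorphisms on the geometric \'etale fundamental group of any hyperbolic curve over that field. Thus the elements of $\Pi\rtimes\GG$ that centralize $\Pi$ act trivially on $\Qal$. The centralizer of $\Pi$ in $\EE(\Pi)$ consequently maps onto a finite normal subgroup of $\GG$, and such a subgroup is trivial.
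\end{proof}

The counting argument in the next proof is of the kind used in \cite{bl} and \cite{ls}.

\begin{lemma}\label{code}
Let $\UU_1,\ldots,\UU_r$, $r\geq1$, be nonempty finite sets of open subgroups of $\Pi$, the members of any one set having the same index. Let $\Pi_1$ be a characteristic open subgroup contained in all the members, and let $b$ be an integer. There is an open normal subgroup $U$ of $\Pi_1$ such that
\begin{enumerate}
\item[(i)] $\Pi_1/U$ is a nonempty product of simple alternating groups of degree $>b$;
\item[(ii)] an element of $\EE(\Pi_1)$ normalizes $U$ if and only if it permutes the members of each $\UU_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'$ be one of the given subgroups, and let $g\geq6$ be the genus of $C_{U'}$. We claim that, for all large $m$, there is a surjection $\varphi\colon U'\to A_m$ that does not extend to a homomorphism $B\to S_m$ for any group $B$ with $U'\subsetneq B\subset\EE^0(\Pi_1)$.

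There are at least $(m!/2)^{2g-4}$ surjections. Indeed, we can send the first pair of standard generators of $U'$ to generators of $A_m$, and the next $g-2$ pairs to arbitrary elements. We can then solve for the last pair, because every element of $A_m$ is a commutator \cite{or}.

There are only finitely many $B$. Each is the profinite completion of a Fuchsian group, whose signature $(h;e_1,e_2,\ldots)$ satisfies
\[
2h-2+\sum_j(1-1/e_j)=\frac{2g-2}{(B:U')}\leq g-1 .
\]
An element of $S_m$ of order dividing $e$ has one of at most $(m+1)^e$ cycle types. It has at least $m/e$ cycles, so its centralizer has order at least $\lceil m/e\rceil!/e^m$. The number of such elements is therefore at most $(m!)^{1-1/e+o(1)}$. Hence $B$ has at most $(m!)^{g+1+o(1)}$ homomorphisms to $S_m$. Since $2g-4>g+1$, the claim follows.

Choose distinct integers $m_i$, larger than $b$, $6$, and $(\Pi:\Pi_1)$, for which the claim holds for all the given subgroups. Let $\NN_i$ be the finite set of groups $\Pi_1\cap\ker\varphi$, where $\varphi$ runs over the surjections from members of $\UU_i$ to $A_{m_i}$. Each $\varphi$ maps $\Pi_1$ onto $A_{m_i}$, because the image is a normal subgroup of index less than $m_i$.

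Let $U$ be the intersection of the members of all the $\NN_i$. Then (i) holds, and these members are exactly the maximal normal subgroups of $\Pi_1$ containing $U$. So an element of $\EE(\Pi_1)$ normalizes $U$ if and only if it permutes each $\NN_i$. It certainly permutes $\NN_i$ if it permutes $\UU_i$.

For the converse, we recover $\UU_i$ from $\NN_i$. Let $N=\Pi_1\cap\ker\varphi$ with $\varphi\colon U'\to A_{m_i}$, and let $B$ be the normalizer of $N$ in $\EE^0(\Pi_1)$. Then $B\supset U'$, and the action of $B$ on $\Pi_1/N$ extends $\varphi$ to a homomorphism $B\to\Aut(A_{m_i})=S_{m_i}$. So $B=U'$ when $\varphi$ is as in the claim. No member of $\UU_i$ contains another. Therefore $\UU_i$ is the set of minimal elements among the normalizers of the members of $\NN_i$.
\end{proof}

\begin{lemma}\label{descend}
Let $\Pi_1$ be open in $\Pi$. There is an integer $b$ with the following property. If $U$ and $U'$ are open normal subgroups of $\Pi_1$ satisfying (i) of Lemma \ref{code}, and $V_{U'}\approx V_U$ over $\C$, then $U'$ and $U$ are conjugate in $\EE^0(\Pi_1)$.
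\end{lemma}

\begin{proof}
Write $V_{\Pi_1}(\C)=\Gamma\backslash\mathbb{B}$, and let $f\colon V_{\Pi_1}\to C_{\Pi_1}$ be the fibration. By the theorem of Kazhdan and Margulis \cite{km}, the covolumes of the lattices in $\Hol(\mathbb{B})$ are bounded below. So we can choose $b$ at least as large as the index of $\Gamma$ in any lattice containing it.

The group $\Aut(V_{\Pi_1})$ is finite. For each automorphism $a$ that does not preserve the fibration, choose a smooth fibre $\Phi_a$ of $f$ on which $f\circ a$ is not constant. The image of $\pi_1(\Phi_a)$ in $\pi_1(C_{\Pi_1})$ under $f\circ a$ has finite index. We take $b$ larger than these indices as well.

Let $N$ and $N'$ be the inverse images of $U$ and $U'$ in $\Gamma$. An isomorphism $V_{U'}\to V_U$ is given by an element $g\in\Hol(\mathbb{B})$ with $gN'g^{-1}=N$. The normalizer $\Lambda$ of $N$ is a lattice containing both $\Gamma$ and $g\Gamma g^{-1}$. The group $g\Gamma g^{-1}/N\approx\Pi_1/U'$ acts on the set $\Lambda/\Gamma$, which has at most $b$ elements. By (i), the action is trivial. Hence $g\Gamma g^{-1}\subset\Gamma$, and equality holds because the covolumes are equal. Thus $g$ induces an automorphism $a$ of $V_{\Pi_1}$ carrying $N'$ to $N$.

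The fundamental group of any smooth fibre of $f$ maps into $N'$. Its image under $f\circ a$ therefore lies in $U$, which has index greater than $b$. So $a$ preserves the fibration. It induces an automorphism of $C_{\Pi_1}$ carrying $U'$ to $U$. This automorphism is defined over $\Qal$, and lifts to $\EE^0(\Pi_1)$.
\end{proof}

\begin{proposition}\label{moduli}
For every number field $k\subset\C$, there is a geometrically connected finite \'etale covering $V$ of $V_{0,k}$ such that $\tau V_{\C}\approx V_{\C}$ only if $\tau$ fixes $k$.
\end{proposition}

\begin{proof}
We may suppose that $k\neq\Q$. The elements of $\EE(\Pi)$ that do not fix $k$ form a compact set. By Lemma \ref{hm}, there are therefore open subgroups $U_1,\ldots,U_r$ of $\Pi$ such that any element of $\EE(\Pi)$ normalizing all of them fixes $k$. Lemma \ref{code}, with $\UU_i=\{U_i\}$, gives a single open subgroup $U_*$ whose normalizer in $\EE(\Pi)$ fixes $k$.

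Now let $\Pi_1\subset U_*$ be a characteristic open subgroup of $\Pi$, and let $b$ be as in Lemma \ref{descend}. Apply Lemma \ref{code} again, with
\[
\UU_1=\{\Pi\},\qquad\UU_2=\{\sigma U_*\sigma^{-1}\mid\sigma\in\GG_k\}.
\]
The resulting group $U$ is normalized by $\GG_k$, and so $V_U$ has a model $V$ over $k$.

Suppose that $\tau V_{\C}\approx V_{\C}$. By Lemma \ref{descend}, there is an $\alpha_0\in\EE^0(\Pi_1)$ such that $\alpha=\alpha_0\tau$ normalizes $U$. By (ii), $\alpha$ lies in $\EE(\Pi)$, and $\sigma^{-1}\alpha$ normalizes $U_*$ for some $\sigma\in\GG_k$. Hence $\alpha$ fixes $k$, and so does $\tau$.
\end{proof}

\subsection{Varieties defined over number fields}

Let $V$ be a variety over a number field $k$. Complex conjugate embeddings of $k$ give homeomorphic varieties. We say that $V$ \emph{separates the infinite primes} of $k$ if $\pi_1(\sigma V)\approx\pi_1(\sigma'V)$, for embeddings $\sigma,\sigma'\colon k\to\C$, only when $\sigma'=\sigma$ or $\sigma'=c\sigma$.

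\begin{theorem}\label{fields}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] There is a model over $k$ of a connected Shimura variety that separates the infinite primes of $k$ if and only if $k$ embeds in $M$.
\item[(b)] Let $n=2$ or $3$. There is a smooth projective variety $V$ over $k$ that separates the infinite primes of $k$, and such that every $\sigma V$ is an arithmetic quotient of the $n$-ball. It can be taken to be a finite \'etale covering of a variety over $\Q$ that does not depend on $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $k$ as a subfield of $\C$. Let $V$ be a complex variety whose conjugates are all compact ball quotients of dimension at least two, and suppose that $\tau V\approx V$ only if $\tau$ fixes $k$. Let $\sigma,\sigma'\in\Aut(\C)$. If $\pi_1(\sigma V)\approx\pi_1(\sigma'V)$, then Mostow's theorem gives an isometry between the two varieties, which is either holomorphic or antiholomorphic. So $\sigma'V$ is isomorphic to $\sigma V$ or to $c\sigma V$. Hence
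\begin{equation}\label{sep}
\pi_1(\sigma V)\approx\pi_1(\sigma'V)\quad\Longrightarrow\quad\sigma'|k\in\{\sigma|k,\ c\sigma|k\}.
\end{equation}

(b) Apply (\ref{sep}) to the covering in Proposition \ref{moduli}. Its conjugates are coverings of $V_{0,\C}$.

(a) Suppose that $k\subset M$. Choose $E_m\supset k$, and let $(V_n)$ be the tower of Theorem \ref{main} for the type in (\ref{unitary}). The groups $\{\tau\in\GG\mid\tau V_n\approx V_n\}$ are open, because $V_n$ has a model over a number field. By the last assertion of Theorem \ref{main}, they decrease with $n$, and their intersection is $\GG_{E_m}$. So one of them is contained in $\GG_k$, and (\ref{sep}) holds for the corresponding $V_n$.

Let $V'$ be a model of this $V_n$ over a finite extension $k'$ of $k$, and put $V=\Res_{k'/k}V'$. Then $\sigma V$ is the product of the $\tilde\sigma V'$, where $\tilde\sigma$ runs over the extensions of $\sigma$ to $k'$. It is therefore a connected Shimura variety. The groups $\pi_1(\tilde\sigma V')$ have trivial centre and are directly indecomposable, by Borel's density theorem. A decomposition of a group into finitely many such factors is unique. Thus, if $\pi_1(\sigma V)\approx\pi_1(\sigma'V)$, then $\pi_1(\tilde\sigma V')\approx\pi_1(\tilde\sigma'V')$ for some extensions $\tilde\sigma$ and $\tilde\sigma'$. Now (\ref{sep}) shows that $V$ separates the infinite primes.

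Conversely, suppose that a model $V$ of a connected Shimura variety separates the infinite primes of $k$, and put $k_0=k\cap M$. Every $\sigma V$ is a connected Shimura variety, and so has a model over $M$. As $M$ is Galois over $\Q$, two embeddings of $k$ that agree on $k_0$ differ by an element of $\GG_M$. They therefore give isomorphic varieties. If $k\neq k_0$, it follows that every embedding of $k_0$ has exactly two extensions to $k$, and that these are complex conjugates. Then $k$ is a CM field, and so $k\subset M$, which contradicts $k\neq k_0$. Hence $k=k_0\subset M$.
\end{proof}

\begin{corollary}\label{faithful}
Let $V_0$ be as in Proposition \ref{base}. If $\tau\in\Aut(\C)$ acts on $\Qal$ neither as $1$ nor as $c$, then $\pi_1(\tau V)\not\approx\pi_1(V)$ for some connected finite \'etale covering $V$ of $V_{0,\C}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{fields}(b) to a number field on which $\tau$ differs from both $1$ and $c$.
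\end{proof}

The two exceptions are unavoidable, since these coverings have models over $\Qal$. So is the exclusion of dimension one, since conjugate curves are homeomorphic.

\begin{remark}
Products with a Fermat quartic curve extend Theorem \ref{fields}(b) to locally symmetric varieties of every dimension $n\geq2$, but the lattices are then reducible. We have not proved the statement for irreducible lattices in dimension $n\geq4$. Our argument would apply to any compact $n$-ball quotient over $\Q$ that has a rational point and a nonconstant $\Q$-morphism to a curve of genus at least two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bcg} I. Bauer, F. Catanese, and F. Grunewald, Faithful actions of the absolute Galois group on connected components of moduli spaces, Invent. Math. 199 (2015), 859--888.

\bibitem{bl} M. Belolipetsky and A. Lubotzky, Finite groups and hyperbolic manifolds, Invent. Math. 162 (2005), 459--472.

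\bibitem{de} P. Deligne, Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 247--289.

\bibitem{dm} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{dx} M. Deraux, Forgetful maps between Deligne--Mostow ball quotients, Geom. Dedicata 150 (2011), 377--389.

\bibitem{gj} G. Gonz\'alez-Diez and A. Jaikin-Zapirain, The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces, Proc. London Math. Soc. 111 (2015), 775--796.

\bibitem{hi} F. Hirzebruch, Arrangements of lines and algebraic surfaces, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem{hm} Y. Hoshi and S. Mochizuki, On the combinatorial anabelian geometry of nodally nondegenerate outer representations, Hiroshima Math. J. 41 (2011), 275--342.

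\bibitem{km} D. A. Kazhdan and G. A. Margulis, A proof of Selberg's hypothesis, Mat. Sb. 75 (1968), 163--168.

\bibitem{la79} R. P. Langlands, Automorphic representations, Shimura varieties, and motives. Ein M\"archen, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 205--246.

\bibitem{la97} R. P. Langlands, Representations of abelian algebraic groups, Pacific J. Math. 181 (1997), 231--250.

\bibitem{ls} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, J. Algebra 276 (2004), 552--601.

\bibitem{mi83} J. S. Milne, The action of an automorphism of $\C$ on a Shimura variety and a special point, in: Arithmetic and Geometry I, Progr. Math. 35, Birkh\"auser, 1983, 239--265.

\bibitem{mi90} J. S. Milne, Canonical models of (mixed) Shimura varieties and automorphic vector bundles, in: Automorphic Forms, Shimura Varieties, and $L$-functions I, Academic Press, 1990, 283--414.

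\bibitem{sh1} J. S. Milne and K.-y. Shih, Langlands's construction of the Taniyama group, in: Lecture Notes in Math. 900, Springer, 1982, 229--260.

\bibitem{sh2} J. S. Milne and K.-y. Shih, Conjugates of Shimura varieties, in: Lecture Notes in Math. 900, Springer, 1982, 280--356.

\bibitem{ms} J. S. Milne and J. Suh, Nonhomeomorphic conjugates of connected Shimura varieties, Amer. J. Math. 132 (2010), 731--750; arXiv:0804.1953.

\bibitem{mo} G. D. Mostow, Strong Rigidity of Locally Symmetric Spaces, Ann. of Math. Studies 78, Princeton Univ. Press, 1973.

\bibitem{or} O. Ore, Some remarks on commutators, Proc. Amer. Math. Soc. 2 (1951), 307--314.

\bibitem{plr} V. Platonov and A. Rapinchuk, Algebraic Groups and Number Theory, Academic Press, 1994.

\bibitem{pr} G. Prasad, Strong rigidity of $\Q$-rank $1$ lattices, Invent. Math. 21 (1973), 255--286.

\bibitem{ra} C. S. Rajan, An example of non-homeomorphic conjugate varieties, Math. Res. Lett. 18 (2011), 937--943.

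\bibitem{se} J.-P. Serre, Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes, C. R. Acad. Sci. Paris 258 (1964), 4194--4196.

\bibitem{st} M. Stover, Lattices in $\mathrm{PU}(n,1)$ that are not profinitely rigid, Proc. Amer. Math. Soc. 147 (2019), 5055--5062.

\end{thebibliography}

\end{document}
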